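\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\p}{\mathfrak p}
\newcommand{\w}{\mathfrak w}
\newcommand{\eps}{\varepsilon}

\title[A short proof of the classification of weight modules]
{A short proof of the classification of irreducible weight modules
over the twisted Heisenberg--Virasoro algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lu and Zhao proved that an irreducible weight module over the twisted
Heisenberg--Virasoro algebra with finite-dimensional weight spaces is a highest
weight module, a lowest weight module, or a module of the intermediate series.
We give a short proof whose tools are the Casimir operator of
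$\mathfrak{sl}_2$, Nakayama's lemma and Lie's theorem. It assumes no result on
Virasoro modules, and it yields Mathieu's classification for the Virasoro
algebra as a special case.
\end{abstract}

\maketitle

\section{Introduction}

The differential operators $f\frac{d}{dt}+g$ with $f,g\in\C[t,t^{-1}]$ form a
Lie algebra. We study its universal central extension, in which $x_n$ lifts
$t^{n+1}\frac{d}{dt}$ and $I(n)$ lifts $t^n$.

\begin{definition}
The {\bf twisted Heisenberg--Virasoro algebra} $\LL$ has a basis consisting of
elements $x_n$, $I(n)$ $(n\in\Z)$ and central elements $C_D,C_{DI},C_I$, with
\begin{align}
[x_n,x_m]&=(m-n)x_{n+m}+\delta_{n,-m}\tfrac{n^3-n}{12}C_D,\label{xx}\\
[x_n,I(m)]&=mI(n+m)+\delta_{n,-m}(n^2+n)C_{DI},\label{xI}\\
[I(n),I(m)]&=n\delta_{n,-m}C_I.\label{II}
\end{align}
\end{definition}

The representation theory of $\LL$ began in \cite{A}. Its irreducible weight
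modules with finite-dimensional weight spaces were classified by Lu and Zhao
\cite[Theorem 5.2]{LZ}. Their proof is a case-by-case matrix computation. It
builds on the classification for the Virasoro algebra, due to Mathieu \cite{M}
(see also \cite{MP2}), and on the results of Martin and Piard on
indecomposable Virasoro modules \cite{MP1,MP3}. Liu \cite{L} found a shorter
argument for several related algebras, but it does not cover $\LL$. A more
conceptual route is the $A$-cover of Billig and Futorny \cite{BF}, which Cai,
L\"u and Wang \cite{CLW} applied to a class of algebras that includes the
differential operators above. That route needs certain quadratic operators to
vanish on uniformly bounded modules. Their vanishing is deduced from Mathieu's
theorem and an identity of degree four in the enveloping algebra, whose proof
was recently shortened in \cite{CDS}.

Here we prove the theorem of Lu and Zhao in full (Theorem \ref{main}) without
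any of these results, Mathieu's theorem included. The main case is that of a
uniformly bounded module $V$. We consider the series $\sum_n I(n)v$ or
$\sum_n x_nv$ modulo finite sums, and take its leading term as the weight tends
to infinity. This gives a finite-dimensional quotient of $V$ over the
subalgebra defined by $f(1)=0$. Lie's theorem then embeds $V$ in a module of
the intermediate series.

Several ideas come from earlier work. Obtaining an embedding from leading
asymptotic terms imitates Casselman's subrepresentation theorem for real groups
\cite{CM}. The sequences $(x_nv)_{n\in\Z}$ also underlie the $A$-cover
\cite{BF}. Finite-dimensional modules over the vector fields vanishing at a
point are the basic tool of \cite{E,B,CLW}, and Lemmas \ref{solv} and
\ref{char} are of a kind familiar from those papers. The lemmas of Section 2
and the dimension count of Section 5 are standard; compare \cite[\S1]{M} and
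\cite{CLW}. We prove all of them. The step that is new, as far as we know, is
the argument of Section 4.

Section 2 fixes notation and gives two elementary lemmas. Section 3 contains a
criterion for a module to belong to the intermediate series. In Section 4 we
verify this criterion for uniformly bounded modules. Section 5 treats the
remaining modules and completes the classification.

\section{Basics}

A {\bf weight module} is an $\LL$-module on which $x_0$ and the central
elements $I(0)$, $C_D$, $C_{DI}$, $C_I$ are simultaneously diagonalizable. On
an irreducible weight module $V$ the central elements act as scalars. Its
weight spaces are therefore the eigenspaces $V_\lambda$ of $x_0$, and
\[
V=\bigoplus_{\lambda\in\alpha+\Z}V_\lambda\qquad\text{for some }\alpha\in\C.
\]
Both $x_n$ and $I(n)$ map $V_\lambda$ to $V_{\lambda+n}$. We call $V$
{\bf trivial} if $\LL V=0$, and {\bf uniformly bounded} if
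$\sup_\lambda\dim V_\lambda<\infty$. It is a {\bf highest} (resp.\
{\bf lowest}) {\bf weight module} if it is generated by a weight vector killed
by all $x_n$, $I(n)$ with $n>0$ (resp.\ $n<0$).

For $\alpha,\beta,F\in\C$, the {\bf intermediate series} module
$V(\alpha,\beta;F)$ has a basis $v_\lambda$ $(\lambda\in\alpha+\Z)$ on which
$C_D,C_{DI},C_I$ act as zero and
\[
x_nv_\lambda=(\lambda+\beta n)v_{\lambda+n},\qquad
I(n)v_\lambda=Fv_{\lambda+n}.
\]
Its submodules are spanned by basis vectors, and
$x_{\mu-\lambda}v_\lambda=((1-\beta)\lambda+\beta\mu)v_\mu$. So it is
irreducible unless $F=0$, $\alpha\in\Z$ and $\beta\in\{0,1\}$, in which case it
has two composition factors, exactly one of them trivial. In all cases
$V'(\alpha,\beta;F)$ denotes its unique nontrivial composition factor.

We say that a module is {\bf restricted above} (resp.\ {\bf below}) if each of
its vectors is killed by $x_m$ and $I(m)$ for all $m\gg0$ (resp.\ $m\ll0$).

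\begin{lemma}\label{restr}
Let $V$ be a nontrivial irreducible $\LL$-module and let $n\ge1$.
\begin{enumerate}
\item[(a)] $V$ is not restricted both above and below.
\item[(b)] If $x_n,x_{n+1},I(n)$ kill a common nonzero vector, then $V$ is
restricted above. If $x_{-n},x_{-n-1},I(-n)$ do, then $V$ is restricted below.
\end{enumerate}
\end{lemma}

\begin{proof}
The annihilator in $\LL$ of a vector is a subalgebra.

(a) A subalgebra that contains $x_j$ and $I(j)$ for all large $|j|$ contains
$[x_j,x_{m-j}]$ and $[x_j,I(m-j)]$ for $j\gg0$. Hence it contains all $x_m$ and
$I(m)$ with $m\ne0$, and these generate $\LL$. So a module restricted above and
below is trivial.

(b) Repeated brackets of $x_n$ and $x_{n+1}$ give $x_{in+j(n+1)}$ for all
$i,j\ge1$, hence $x_m$ for all $m\gg0$. Brackets with $I(n)$ then give $I(m)$
for all $m\gg0$. The vectors killed by $x_m$ and $I(m)$ for all $m\gg0$ form a
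submodule, by \eqref{xx}--\eqref{II}. It is nonzero, so it is $V$. For the
second statement, reverse the signs of the indices.
\end{proof}

The elements $x_1,2x_0,-x_{-1}$ form an $\mathfrak{sl}_2$-triple. They commute
with the Casimir operator
\[
Q=x_0(x_0+1)-x_{-1}x_1=x_0(x_0-1)-x_1x_{-1}.
\]

\begin{lemma}\label{cas}
Let $V=\bigoplus_{\lambda\in\alpha+\Z}V_\lambda$ be uniformly bounded. Then
$P(Q)V=0$ for some monic polynomial $P$. Moreover, the maps
$x_1:V_\lambda\to V_{\lambda+1}$ and $x_{-1}:V_{\lambda+1}\to V_\lambda$ are
bijective for all but finitely many $\lambda$.
\end{lemma}

\begin{proof}
Both composites of these two maps equal $\lambda(\lambda+1)-Q$, so the second
statement follows from the first.

Let $\dim V_\lambda\le d$ for all $\lambda$. Then $V$ is the direct sum of the
generalized eigenspaces $V^\kappa$ of $Q$. Each is an
$\mathfrak{sl}_2$-submodule killed by $(Q-\kappa)^d$. The formula for the
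composites gives $\dim V^\kappa_\lambda=\dim V^\kappa_{\lambda+1}$ unless
$\lambda(\lambda+1)=\kappa$. So there are three possibilities for a nonzero
$V^\kappa$: it has the weight $\alpha+n$ for all $n\gg0$; it has the weight
$\alpha+n$ for all $n\ll0$; or it is finite-dimensional, and hence has the
weight $0$ or $\frac12$. Each possibility occurs for at most $d$ values of
$\kappa$. Thus only finitely many $V^\kappa$ are nonzero.
\end{proof}

\section{A criterion for modules of the intermediate series}

Let $\p\subset\LL$ be the preimage of the subalgebra of operators
$f\frac{d}{dt}+g$ with $f(1)=0$:
\[
\p=\operatorname{span}\{x_n-x_0,\ I(n),\ C_D,\ C_{DI},\ C_I\mid n\in\Z\}.
\]

\begin{lemma}\label{solv}
Every finite-dimensional quotient of the Lie algebra $\p$ is solvable.
\end{lemma}

\begin{proof}
Put $\partial=\frac{d}{dt}$ and $\w_j=(t-1)^j\C[t,t^{-1}]\partial$. The $I(n)$
and the central elements span a nilpotent ideal of $\p$ with quotient $\w_1$.
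So it suffices to show that $\w_1/\mathfrak k$ is solvable for every ideal
$\mathfrak k$ of finite codimension. Since $[\w_j,\w_j]\subset\w_{2j}$, it is
enough to show that $\mathfrak k$ contains some $\w_j$.

The element $(t-1)^j\partial$ is an eigenvector of
$\operatorname{ad}((t-1)\partial)$ with eigenvalue $j-1$. Only finitely many
eigenvalues occur in $\w_1/\mathfrak k$, so $(t-1)^j\partial\in\mathfrak k$ for
all $j\ge N$, say. Put $u=(t-1)^N$. Then $u\partial$ and $tu\partial$ lie in
$\mathfrak k$, and for every $g\partial\in\w_1$,
\[
2ug\partial=[u\partial,tg\partial]-[tu\partial,g\partial]\in\mathfrak k.
\]
Hence $\w_{N+1}\subset\mathfrak k$.
\end{proof}

\begin{lemma}\label{char}
Let $\chi$ be a linear form on $\p$ that vanishes on $[\p,\p]$. Then $\chi$
vanishes on $C_D,C_{DI},C_I$, and there are $\beta,F\in\C$ with
$\chi(x_n-x_0)=\beta n$ and $\chi(I(n))=F$ for all $n$.
\end{lemma}

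\begin{proof}
Since $[x_n-x_0,I(1)]=I(n+1)-I(1)$, all $\chi(I(n))$ have the same value $F$.
The brackets $[x_1-x_0,I(-1)]=I(-1)-I(0)+2C_{DI}$ and $[I(1),I(-1)]=C_I$ then
give $\chi(C_{DI})=\chi(C_I)=0$.

Put $\beta=\chi(x_1-x_0)$ and $b_n=\chi(x_n-x_0)-\beta n$, so that $b_0=b_1=0$.
Applying $\chi$ to $[x_n-x_0,x_m-x_0]$ gives
\[
(m-n)b_{n+m}+nb_n-mb_m+\delta_{n,-m}\tfrac{n^3-n}{12}\chi(C_D)=0.
\]
For $n=1$ this reads $mb_m=(m-1)b_{m+1}$, so $b_m=0$ for $m<0$. For $n=-1$ it
now reads $mb_m=(m+1)b_{m-1}$, so $b_m=0$ for $m>0$. Finally $n=-m=2$ gives
$\chi(C_D)=0$.
\end{proof}

\begin{theorem}\label{crit}
Let $V$ be a nontrivial irreducible weight module that has a proper
$\p$-submodule $K$ of finite codimension. Then $V\simeq V'(\alpha,\beta;F)$ for
some $\alpha,\beta,F\in\C$.
\end{theorem}

\begin{proof}
By Lemma \ref{solv} and Lie's theorem, $V/K$ has a one-dimensional quotient
over $\p$. So there is a linear form $\varphi\ne0$ on $V$ such that
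$\varphi(yv)=\chi(y)\varphi(v)$ for all $y\in\p$ and $v\in V$, with $\chi$ as
in Lemma \ref{char}. Thus $\varphi$ kills $C_DV$, $C_{DI}V$ and $C_IV$, and for
$v\in V_\lambda$,
\[
\varphi(x_nv)=(\lambda+\beta n)\varphi(v),\qquad
\varphi(I(n)v)=F\varphi(v).
\]
This says that $v\mapsto\varphi(v)v_\lambda$ $(v\in V_\lambda)$ is a nonzero
$\LL$-homomorphism $V\to V(\alpha,\beta;F)$. It is injective because $V$ is
irreducible. So $V$ is the nontrivial composition factor of
$V(\alpha,\beta;F)$.
\end{proof}

\section{Uniformly bounded modules}

Throughout this section $V$ is a nontrivial, irreducible, uniformly bounded
weight module. The algebra $\LL$ acts termwise on the product of the weight
spaces, and hence on
\[
S=\Bigl(\prod_{\lambda\in\alpha+\Z}V_\lambda\Bigr)\Big/
  \Bigl(\bigoplus_{\lambda\in\alpha+\Z}V_\lambda\Bigr).
\]
Every rational function $f(x_0)$ also acts on $S$. It multiplies the component
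of weight $\lambda$ by $f(\lambda)$, and its finitely many poles do not matter.
On $S$ we have
\begin{equation}\label{shift}
x_nf(x_0)=f(x_0-n)x_n,\qquad I(n)f(x_0)=f(x_0-n)I(n).
\end{equation}
Let $R\subset\C(x_0)$ be the local ring of rational functions that are regular
at infinity. Its maximal ideal is generated by $\eps=1/x_0$, and
$R/\eps R=\C$.

\begin{lemma}\label{pi}
There are a nonzero linear map $\pi:V\to S$ and a number $k\in\{1,2\}$ such
that, with $y_n=x_n-x_0-kn$,
\begin{equation}\label{inter}
(x_n-x_0)\pi=\pi y_n,\qquad I(n)\pi=\pi I(n)\qquad(n\in\Z).
\end{equation}
\end{lemma}

\begin{proof}
Define $X,J:V\to S$ by $Xv=\sum_{m\in\Z}x_mv$ and $Jv=\sum_{m\in\Z}I(m)v$. By
Lemma \ref{restr}(a), they are not both zero. We compute commutators term by
term from \eqref{xx}--\eqref{II}. A central term occurs for only one $m$, so it
vanishes in $S$. For example,
\[
[x_n-x_0,X]=\sum_m\bigl((m-n)x_{n+m}-mx_m\bigr)=-2nX.
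\]
In the same way,
\[
[x_n-x_0,J]=-nJ,\qquad [I(n),X]=-nJ,\qquad [I(n),J]=0.
\]
If $J\ne0$, take $\pi=J$ and $k=1$. If $J=0$, take $\pi=X$ and $k=2$.
\end{proof}

Let $\Lambda=R\,\pi(V)$ be the $R$-submodule of $S$ generated by $\pi(V)$. The
class of $\pi v$ in $\Lambda/\eps\Lambda$ is the leading term mentioned in the
introduction.

\begin{lemma}\label{fg}
The $R$-module $\Lambda$ is finitely generated.
\end{lemma}

\begin{proof}
The operator $D=-\eps Q$ on $S$ commutes with $R$. The equation $P(Q)=0$ of
Lemma \ref{cas} holds on $S$. Multiplying it by $(-\eps)^{\deg P}$ gives a
monic equation for $D$ over $R$. So $R[D]$ is a finitely generated $R$-module.

By \eqref{inter} we have $x_n\pi=x_0\pi+\pi y_n$. Together with \eqref{shift}
this gives
\[
x_{-1}x_1\pi=(x_0+1)(x_0\pi+\pi y_{-1})+(x_0\pi+\pi y_{-1})y_1,
\]
that is,
\[
D\pi=\pi(y_1+y_{-1})+\eps\,\pi y_{-1}(1+y_1).
\]
For $v\in V_\lambda$ we have $(y_1+y_{-1})v=x_1v+x_{-1}v-2\lambda v$ and
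\[
y_{-1}(1+y_1)v\in(k-1-\lambda)x_1v+(1-k-\lambda)x_{-1}v+V_\lambda.
\]
Therefore
\begin{equation}\label{rec}
D\pi v\in u_+\,\pi(x_1v)+u_-\,\pi(x_{-1}v)+R\,\pi(V_\lambda),
\end{equation}
where $u_\pm=1+(\pm(k-1)-\lambda)\eps$ are units of $R$. In particular
$D\Lambda\subset\Lambda$.

By Lemma \ref{cas}, choose $N\ge1$ such that $x_1V_{\alpha+n}=V_{\alpha+n+1}$
and $x_{-1}V_{\alpha-n}=V_{\alpha-n-1}$ for all $n\ge N$. Then
\[
\Lambda'=\sum_{|n|\le N}R[D]\,\pi(V_{\alpha+n})
\]
is a finitely generated, $D$-stable $R$-submodule of $\Lambda$. Let $n\ge N$,
and suppose that $\Lambda'$ contains $\pi(V_{\alpha+j})$ for all $|j|\le n$.
Taking $\lambda=\alpha+n$ in \eqref{rec} and dividing by $u_+$, we get
$\pi(V_{\alpha+n+1})=\pi(x_1V_{\alpha+n})\subset\Lambda'$. Taking
$\lambda=\alpha-n$ and dividing by $u_-$, we get
$\pi(V_{\alpha-n-1})\subset\Lambda'$. By induction $\Lambda'=\Lambda$.
\end{proof}

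\begin{theorem}\label{bounded}
Every nontrivial, irreducible, uniformly bounded weight module $V$ over $\LL$
is one of the modules $V'(\alpha,\beta;F)$, up to isomorphism.
\end{theorem}

\begin{proof}
The $R$-module $\Lambda$ is nonzero and finitely generated. So
$\Lambda/\eps\Lambda$ is finite-dimensional over $\C$, and it is nonzero by
Nakayama's lemma. Since $R=\C+\eps R$, the map $V\to\Lambda/\eps\Lambda$
induced by $\pi$ is onto. Its kernel
\[
K=\{v\in V\mid\pi v\in\eps\Lambda\}
\]
is thus a proper subspace of finite codimension. By Theorem \ref{crit}, it
remains to show that $\p K\subset K$.

Let $f\in\eps R$ and $v\in V$. By \eqref{shift} and \eqref{inter},
\begin{align*}
(x_n-x_0)f(x_0)\pi v
  &=x_0\bigl(f(x_0-n)-f(x_0)\bigr)\pi v+f(x_0-n)\pi y_nv,\\
I(n)f(x_0)\pi v&=f(x_0-n)\pi I(n)v.
\end{align*}
The functions $f(x_0-n)$ and $f(x_0)$ vanish at infinity, and their expansions
there have the same coefficient of $1/x_0$. So their difference lies in
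$\eps^2R$, and both right-hand sides lie in $\eps\Lambda$. Hence $x_n-x_0$ and
$I(n)$ preserve $\eps\Lambda$. By \eqref{inter}, $y_n$ and $I(n)$ preserve $K$.
So does $x_n-x_0=y_n+kn$, and so do the central elements, which act as scalars.
\end{proof}

\section{The classification}

\begin{theorem}\label{unbounded}
Let $V$ be an irreducible weight module whose weight spaces have finite but
unbounded dimensions. Then $V$ is a highest or a lowest weight module.
\end{theorem}

\begin{proof}
The module $V$ is nontrivial and irreducible, and so is its contragredient
$V^*=\bigoplus_\lambda(V_\lambda)^*$. Suppose that $\dim V_{\alpha-n}$ is
unbounded for $n\ge1$, and choose $n\ge1$ with
\[
\dim V_{\alpha-n}>2\dim V_\alpha+\dim V_{\alpha+1}.
\]
Then both maps
\begin{align*}
(x_n,x_{n+1},I(n))&:\ V_{\alpha-n}\to V_\alpha\oplus V_{\alpha+1}\oplus V_\alpha,\\
(x_{-n},x_{-n-1},I(-n))&:\ (V_{\alpha-n})^*\to
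  (V_\alpha)^*\oplus(V_{\alpha+1})^*\oplus(V_\alpha)^*
\end{align*}
have nonzero kernels. By Lemma \ref{restr}(b), $V$ is restricted above and
$V^*$ is restricted below.

In particular, for all $m\gg0$ the operators $x_{-m},x_{-m-1},I(-m)$ kill the
finite-dimensional space $(V_\alpha)^*\oplus(V_{\alpha-1})^*$. By
transposition, they kill $V_{\alpha+m}$. But $V$ is not restricted below, by
Lemma \ref{restr}(a). So Lemma \ref{restr}(b) forces $V_{\alpha+m}=0$ for all
$m\gg0$. A nonzero vector in the top weight space generates $V$, and $V$ is a
highest weight module.

If instead $\dim V_{\alpha+n}$ is unbounded for $n\ge1$, the same argument with
the signs of the indices reversed shows that $V$ is a lowest weight module.
\end{proof}

Theorems \ref{bounded} and \ref{unbounded} together give the theorem of Lu and
Zhao.

\begin{theorem}\label{main}
Every nontrivial irreducible weight $\LL$-module with finite-dimensional weight
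spaces is a highest weight module, a lowest weight module, or isomorphic to
$V'(\alpha,\beta;F)$ for some $\alpha,\beta,F\in\C$.
\end{theorem}

The Virasoro algebra is the quotient of $\LL$ by the ideal spanned by the
$I(n)$, $C_{DI}$ and $C_I$. Applied to the modules killed by this ideal, the
argument above therefore also proves Mathieu's theorem \cite{M}.

\end{document}
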